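\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Comm}{\operatorname{Comm}(\Gamma)}
\title{A period formula for long products of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for all large $k$, the mean square of the integral of a
product of $k$ automorphic forms on a compact quotient of a simple Lie
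group. It is asymptotic to the integral of the product of matrix
coefficients, multiplied by a sum over Hecke correspondences. It follows
that, for a maximal lattice, the product of any $k$ non-trivial spherical
automorphic representations is dense in the continuous functions, so that
no such period vanishes. For hyperbolic surfaces the formula holds for
every $k\ge7$.
\end{abstract}

\section{Period formula for $k$ automorphic forms}\label{sec:1}

Let $G$ be a connected non-compact simple Lie group with trivial centre, of
dimension $d$, and let $\Gamma$ be a cocompact lattice, arithmetic or not.
We give $X=\Gamma\backslash G$ volume one and write $(gf)(x)=f(xg)$. An
\emph{automorphic representation} is an irreducible subrepresentation of
$L^2(X)$. For smooth vectors $v_i$ in non-trivial automorphic
representations $\pi_1,\dots,\pi_k$ we compare the period and the local
integral
\[
\mathcal P(v)=\int_X v_1(x)\cdots v_k(x)\,dx,\qquad
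\mathcal I(v)=\int_G\prod_{i=1}^k\langle v_i,hv_i\rangle\,dh .
\]

For $\delta$ in the commensurator $\Comm$, put
$\Gamma_\delta=\Gamma\cap\delta^{-1}\Gamma\delta$. By Schur's lemma there is
a number $\lambda_\pi(\delta)$, depending only on $\Gamma\delta\Gamma$, such
that
\[
\frac1{[\Gamma:\Gamma_\delta]}\int_{\Gamma_\delta\backslash G}
f(g)\overline{f'(\delta g)}\,dg=\lambda_\pi(\delta)\langle f,f'\rangle
\qquad(f,f'\in\pi).
\]

The test vectors are defined as follows. Let $2H$ be the coroot of the
highest restricted root, and let
$\g=\g_{-1}\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\g_1$ be the
eigenspace decomposition of $\ad H$. Put $N=\exp(\g_{1/2}\oplus\g_1)$ and
$a_T=\exp(-H\log T)$. Fix a probability density $\omega\in C_c^\infty(N)$.
Given non-zero smooth vectors $f_i\in\pi_i$, we set
\[
v_T=(n_1a_Tf_1,\dots,n_ka_Tf_k),
\]
and we denote by $\E$ the integral against $\prod_i\omega(n_i)\,dn_i$.

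\begin{theorem}\label{thm:formula}
There is an integer $k_0$, depending only on $G$ and on the spectral gap of
$\Gamma$, such that for all $k\ge k_0$ and all $\pi_i$, $f_i$ as above,
\begin{equation}\label{eqn:main}
\lim_{T\to\infty}T^d\,\E\,|\mathcal P(v_T)|^2
=\mathfrak S\cdot\lim_{T\to\infty}T^d\,\E\,\mathcal I(v_T),
\qquad
\mathfrak S=\sum_{\delta\in\Gamma\backslash\Comm}\
\prod_{i=1}^k\lambda_{\pi_i}(\delta).
\end{equation}
Both limits exist, and $\mathfrak S$ and $\mathcal I$ converge absolutely.
\end{theorem}

The limit on the right is the explicit integral $\mathfrak J$ in
\eqref{eqn:J}. If $G$ has property (T), for instance if its real rank is at
least two, then $k_0$ depends only on $G$. Our main application concerns
\emph{spherical} representations, that is, those generated by Maass forms.

\begin{theorem}\label{thm:dense}
Suppose that $\Gamma$ is maximal among the lattices of $G$. There is an
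integer $k_1=k_1(\Gamma)$ with the following property. If $k\ge k_1$ and
$\pi_1,\dots,\pi_k$ are any non-trivial spherical automorphic
representations, then the products $v_1\cdots v_k$ of smooth vectors
$v_i\in\pi_i$ span a dense subspace of $C(X)$. In particular, the period on
$\pi_0\otimes\pi_1\otimes\dots\otimes\pi_k$ is non-zero for every
automorphic representation $\pi_0$.
\end{theorem}

Maximality is needed, because functions invariant under a larger lattice
form a proper closed subalgebra. For surfaces we obtain an absolute bound on
the number of factors. Call $f$ \emph{band-limited} if its spectrum under
$N\simeq\R$ is a compact subset of $\R\setminus\{0\}$.

\begin{theorem}\label{thm:seven}
Let $G=PSL(2,\R)$, let $\Gamma$ be any cocompact lattice, and let $k\ge7$.
If the $f_i$ are band-limited, then $\mathfrak S$ and $\mathfrak J$ converge
absolutely and the left-hand side of \eqref{eqn:main} equals
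$\mathfrak S\mathfrak J$. If $\Gamma$ is maximal and non-arithmetic,
Theorem \ref{thm:dense} holds with $k_1=7$.
\end{theorem}

For $G=PSL(2,\R)$ and $k=3$, Bernstein and Reznikov \cite{BR1,BR2} estimated
the ratio of the period to a local triple integral. Clerc, Kobayashi,
\O rsted and Pevzner \cite{CKOP} evaluated such triple integrals for larger
groups. For congruence surfaces the ratio is given by a central $L$-value
\cite{HK,I,W}, which may vanish. These results on periods, like the
conjectures of \cite{SV}, concern situations in which the space of invariant
forms is finite dimensional. For principal series this fails when $k\ge4$,
and also when $k=3$ outside the real hyperbolic groups (see \cite{D}). For
general $k$ and $G$, upper bounds for $\mathcal P$ are known from multiple
mixing \cite{BEG}. We know of no earlier asymptotic formula or non-vanishing
theorem in this generality. Our method does not reach $k=3$, and it gives no
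new bound for triple products.

The proof follows the plan of the circle method. We write
$\E|\mathcal P(v_T)|^2$ as the integral over $X\times X$ of a product of $k$
kernels. The major arcs are the $1/T$-neighbourhoods of the Hecke
correspondences. The main step is a bound, with no loss in $T$, for the set
on which one kernel is large.

Section \ref{sec:2} establishes this bound, and Section \ref{sec:3} deduces
Theorem \ref{thm:formula}. Theorem \ref{thm:dense} is proved in Section
\ref{sec:4}. Section \ref{sec:5} relates the results to triple products and
$L$-functions. Theorem \ref{thm:seven} needs finer Fourier analysis and is
left to Section \ref{sec:6}.

Notations: $K$ is a maximal compact subgroup whose Cartan involution
$\vartheta$ sends $H$ to $-H$. The associated norm on $\g$ defines a
left-invariant metric on $G$ and a distance $\dist$ on $X$. We put
$\langle Z\rangle=1+|Z|$ for $Z\in\g$, and $|h|=\|\Ad h-1\|$
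(Hilbert--Schmidt norm) for $h\in G$. Implied constants may depend on $G$,
$\Gamma$, $\omega$ and the fixed functions $f$, $f_i$.

\section{Large values of the kernels $\K_T$}\label{sec:2}

Fix $f\in C^\infty(X)$ with $\int_Xf=0$. For $T\ge1$ we define
\[
\K_T(x,y)\equiv\K_T^f(x,y)
=\int_N f(xna_T)\,\overline{f(yna_T)}\,\omega(n)\,dn .
\]
For $0<\eta\le1$, let $S(T,\eta)$ be the maximum, over $x\in X$, of the
cardinality of a $1/T$-separated subset of $\{y:|\K_T(x,y)|\ge\eta\}$.
Trivially $S(T,\eta)\ll T^d$.

\begin{theorem}\label{thm:large}
There is an exponent $A$, depending only on $G$ and on the spectral gap of
$\Gamma$, such that $S(T,\eta)\ll\eta^{-A}$ uniformly in $T$.
\end{theorem}

We prove this after four lemmas.

\subsection{Mixing and polynomial estimates}

We identify $N$ with its Lie algebra, and fix a closed ball $B_0$ whose
interior contains the support of $\omega$. We use exponential mixing and the
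equidistribution of expanding horospheres \cite[\S2.4]{KM}. There are
$\tau>0$ and $\ell\in\mathbb N$ such that
\begin{gather}
|\langle f,hf\rangle|\ll(1+|h|)^{-\tau},\label{eqn:mix}\\
\int_NF(n,xna_T)\,dn=\int_N\int_XF+O(\|F\|_{C^\ell}T^{-\tau}),\label{eqn:equi}
\end{gather}
uniformly in $x\in X$ and in smooth $F$ supported in $B_0\times X$. In
\cite{KM} the function $F$ is a product; the general case follows by a
Fourier expansion in $n$. The numbers $\tau$ and $\ell$ depend only on $G$
and on the spectral gap. The same will be true of all exponents in this
section.

Let $P$ be a vector-valued polynomial on $N$ of degree bounded in terms of
$G$. The Remez inequality \cite{BG} gives $\alpha=\alpha(G)\in(0,1]$ such
that, for every ball $B$ and $P\ne0$,
\begin{equation}\label{eqn:remez}
\operatorname{vol}\{n\in B:|P(n)|\le t\sup\nolimits_B|P|\}
\ll t^\alpha\operatorname{vol}B .
\end{equation}
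Put $\sigma=\frac12\min(\alpha,\tau)$. Splitting the integral at
$|P|=(\sup_{B_0}|P|)^{1/2}$, we get
\begin{equation}\label{eqn:remez2}
\int_{B_0}(1+|P(n)|)^{-\tau}dn\ll(1+\sup\nolimits_{B_0}|P|)^{-\sigma}.
\end{equation}

Two families of polynomials will occur. Let $p:\g\to\g_1$ be the projection.
For $Z\in\g$, $h\in G$ and $R\ge1$, put
\[
q_Z(n)=p(\Ad(n)^{-1}Z),\qquad \phi_{h,R}(n)=|(na_R)^{-1}h\,na_R| .
\]
The function $\phi_{h,R}$ is the norm of a polynomial of bounded degree.

\begin{lemma}\label{lem:expand}
{\upshape 1)} $\sup_{B_0}|q_Z|\asymp|Z|$, and the centralizer of
$\operatorname{Lie}N$ in $\g$ is $\g_1$.

{\upshape 2)} $\sup_{B_0}\phi_{h,R}\gg R^{1/2}|h|$ for all $h$. There is
$\varepsilon_0>0$ such that $\sup_{B_0}\phi_{h,R}\gg R|h|$ if
$|h|\le\varepsilon_0$.
\end{lemma}

\begin{proof}
Let $V$ be a non-trivial irreducible finite dimensional real representation
of $G$. Let $\mu$ be the largest eigenvalue of $H$ on $V$, and $p_V$ the
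projection to its eigenspace. Since $2H$ belongs to an
$\mathfrak{sl}_2$-triple, $\mu\ge\frac12$.

Suppose that $p_V(n^{-1}v)=0$ for all $n\in B_0$. The kernel of $p_V$ is
stable under $\g_{-1}\oplus\g_{-1/2}\oplus\g_0$. Hence $p_V(gv)$ vanishes on
an open subset of $G$, and so on all of $G$. This forces $v=0$. Thus
$\sup_{B_0}|p_V(n^{-1}v)|$ is a norm on $V$, and
\begin{equation}\label{eqn:V}
\sup\nolimits_{B_0}|(na_R)^{-1}v|\gg R^\mu|v| .
\end{equation}
The case $V=\g$ gives the first assertion of 1). If $Z$ is fixed by $N$,
then $q_{Z-pZ}=0$, and therefore $Z\in\g_1$.

For 2), let $G$ act on $\operatorname{End}\g$ by conjugation. Write
$\operatorname{End}\g=\mathbb D\oplus V'$, where $\mathbb D$ is the division
algebra of invariants and $V'$ is a sum of non-trivial irreducible
representations. The $V'$-component of $\Ad h$ has norm $\gg|h|$. Near the
identity this holds because $\ad\g\subset V'$. On compact sets avoiding the
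identity it holds because $G$ has trivial centre. At infinity it holds
because every limit of $\Ad h/\|\Ad h\|$ is non-zero and singular, and so
lies outside $\mathbb D$. Now apply \eqref{eqn:V}. For small $|h|$ we use the
summand $\ad\g$, for which $\mu=1$.
\end{proof}

\subsection{Returns to a Hecke correspondence}

The group $G$ acts diagonally on $X\times X$. For $\delta\in\Comm$, the set
\[
Y_\delta=\{(\Gamma g,\Gamma\delta g):g\in G\}\simeq\Gamma_\delta\backslash G
\]
is a compact orbit. For $z\in X\times X$ put
\[
\mathcal H(z)=\{h\in G:z\in Y_\delta\,(e,h)\},\qquad
\rho_\delta(z)=\min_{h\in\mathcal H(z)}|h| .
\]
Note that $\rho_e(y,y')\asymp\dist(y,y')$. The next lemma is a simple case of
the linearization method of Dani and Margulis \cite{DM}. We write
$\omega(E)=\int_E\omega\,dn$.

\begin{lemma}\label{lem:return}
For $z\in X\times X$, $R\ge1$ and $\varepsilon>0$,
\[
\omega\{n:\rho_\delta(zna_R)\le\varepsilon\}
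\ll_\delta\Bigl(\frac{\varepsilon}{\min(1,R\rho_\delta(z))}\Bigr)^\alpha .
\]
\end{lemma}

\begin{proof}
The map $(z,h)\mapsto z(e,h)$ from $Y_\delta\times G$ to $X\times X$ is a
local diffeomorphism, and it is injective on the compact set
$Y_\delta\times\{e\}$. So there is $\varepsilon_\delta>0$ such that each
$\mathcal H(z)$ has at most one element with $|h|\le\varepsilon_\delta$. We
may assume that $\varepsilon<\varepsilon_\delta$. Observe that
$\mathcal H(zg)=g^{-1}\mathcal H(z)g$.

Let $n_0\in B_0$ belong to the set in question, and take $h\in\mathcal H(z)$
with $\phi_{h,R}(n_0)\le\varepsilon$. Let $B$ be the largest ball centred at
$n_0$, of radius at most $\operatorname{diam}B_0$, on which
$\phi_{h,R}\le\varepsilon_\delta$. Then $\rho_\delta(zna_R)=\phi_{h,R}(n)$
on $B$. Either $\sup_B\phi_{h,R}=\varepsilon_\delta$, or $B\supset B_0$ and
Lemma \ref{lem:expand} applies. In both cases
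$\sup_B\phi_{h,R}\gg_\delta\min(1,R\rho_\delta(z))$. By \eqref{eqn:remez},
the proportion of $B$ occupied by our set obeys the asserted bound.
Besicovitch's covering theorem completes the proof.
\end{proof}

\subsection{The kernel near the diagonal}

We introduce the function
\begin{equation}\label{eqn:kappa}
\kappa_f(Z)=\int_N\langle f,\exp(q_Z(n))f\rangle\,\omega(n)\,dn
\qquad(Z\in\g).
\end{equation}
By \eqref{eqn:mix}, \eqref{eqn:remez2} and Lemma \ref{lem:expand}, it
satisfies $|\kappa_f(Z)|\ll\langle Z\rangle^{-\sigma}$.

\begin{lemma}\label{lem:near}
{\upshape 1)} For $y\in X$, $n\in B_0$ and $Z\in\g$,
\begin{equation}\label{eqn:lin}
f\bigl(y\exp(Z/T)na_T\bigr)=f\bigl(yna_T\exp q_Z(n)\bigr)
+O(\langle Z\rangle^3T^{-1/2}).
\end{equation}
{\upshape 2)} There is $\theta\in(0,\frac12]$ such that
$|\K_T(y,y')|\ll(1+T\dist(y,y'))^{-\sigma}$ whenever
$\dist(y,y')\le2T^{\theta-1}$.
\end{lemma}

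\begin{proof}
1) Put $D=\langle Z\rangle$ and $q=q_Z(n)$. We may assume that $D^3T^{-1/2}$
is small. We have $\Ad(na_T)^{-1}Z/T=q+W$ with $|W|\ll DT^{-1/2}$. Moreover
$\Ad(a_D)q=q/D$ is bounded, and $\Ad(a_D)^{\pm1}$ has operator norm $D$.
Conjugating by $a_D$ and back, we find that $\exp(q+W)=\exp(q)\exp(W')$ with
$|W'|\ll D^2|W|$. Since $f$ is Lipschitz, \eqref{eqn:lin} follows.

2) The function $F(n,x)=\omega(n)f(x)\overline{f(x\exp q_Z(n))}$ has
$C^\ell$-norm $O(\langle Z\rangle^{2\ell})$. By \eqref{eqn:lin} and
\eqref{eqn:equi},
\[
\K_T(y,y\exp(Z/T))=\kappa_f(Z)
+O(\langle Z\rangle^3T^{-1/2}+\langle Z\rangle^{2\ell}T^{-\tau}).
\]
If $\theta$ is small and $|Z|\ll T^\theta$, the right-hand side is
$O(\langle Z\rangle^{-\sigma})$.
\end{proof}

It follows that large values cannot form big clusters. The argument is that
of Hal\'asz and Montgomery for Dirichlet polynomials. Define $S^*(T,\eta)$
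like $S(T,\eta)$, but with $T^{\theta-1}$-separated sets.

\begin{lemma}\label{lem:sparse}
$S(T,\eta)\ll\eta^{-2d/\sigma}S^*(T,\eta)$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m$ be $1/T$-separated points in a ball of radius
$T^{\theta-1}$, with $|\K_T(x,y_j)|\ge\eta$. The kernel $\K_T$ is the Gram
kernel of the bounded vectors $n\mapsto f(yna_T)$ in $L^2(\omega)$.
Therefore Schur's test and Lemma \ref{lem:near} give
\[
m\eta^2\le\sum_j|\K_T(x,y_j)|^2
\ll\max_i\sum_j|\K_T(y_i,y_j)|\ll m^{1-\sigma/d}.
\]
In the last step we used that a ball of radius $t/T$, $t\ge1$, contains
$O(t^d)$ of the points. Thus $m\ll\eta^{-2d/\sigma}$. Now cover a set
counted by $S(T,\eta)$ by such balls, centred at the points of a maximal
$T^{\theta-1}$-separated subset.
\end{proof}

\subsection{Change of scale}

Let $T=RL$ with $R,L\ge1$. We have $na_Rn'a_L=n(a_Rn'a_R^{-1})a_T$, and
$a_Rn'a_R^{-1}$ is within $O(R^{-1/2})$ of the identity for $n'\in B_0$.
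Since $\omega$ is smooth, this gives
\[
\K_T(x,y)=\int_N\K_L(xna_R,yna_R)\,\omega(n)\,dn+O(R^{-1/2}).
\]
The kernels are bounded. Hence there are $c,C>0$ such that, if
$R\ge C\eta^{-2}$ and $|\K_T(x,y)|\ge\eta$, then
\begin{equation}\label{eqn:persist}
\omega\{n:|\K_L(xna_R,yna_R)|\ge\eta/2\}\ge c\eta .
\end{equation}
In other words, large values persist at smaller scales. We use this twice.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $m=S^*(T,\eta)$, which we may assume to be positive. Choose $x$ and
$T^{\theta-1}$-separated points $y_1,\dots,y_m$ with $|\K_T(x,y_j)|\ge\eta$.

\emph{Step 1.} Take $R=T^{\theta/3}$. Right translation by $(na_R)^{-1}$ has
Lipschitz constant $O(R)$ for $n\in B_0$. So the points $y_jna_R$ are
$1/L$-separated when $T$ is large. If also $R\ge C\eta^{-2}$, then by
\eqref{eqn:persist} there is an $n$ for which $|\K_L(xna_R,\cdot)|\ge\eta/2$
at $c\eta m$ of these points or more. Hence $c\eta m\le S(L,\eta/2)$. In the
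remaining cases $T\ll\eta^{-6/\theta}$, and we use the trivial bound. With
Lemma \ref{lem:sparse} we obtain an exponent $A_1$ such that
\[
S(T,\eta)\ll\eta^{-A_1}\bigl(1+S(T^{1-\theta/3},\eta/2)\bigr).
\]
We iterate this $j$ times, where $d(1-\theta/3)^j\le\alpha\theta/2$, and then
apply the trivial bound. With $A_2=jA_1$ the result is
\begin{equation}\label{eqn:step1}
S(T,\eta)\ll\eta^{-A_2}T^{\alpha\theta/2}.
\end{equation}

\emph{Step 2.} Now take $L=(C_1m/\eta)^{1/\alpha}$ with a large constant
$C_1$, and $R=T/L$. Suppose first that $L\le T^\theta$ and
$R\ge C\eta^{-2}$. For $i\ne j$ we have $R\dist(y_i,y_j)\ge1$, so Lemma
\ref{lem:return} gives
\[
\omega\{n:\dist(y_ina_R,y_jna_R)\le1/L\}\ll L^{-\alpha}=\eta/(C_1m).
\]
For each $j$, remove these $m-1$ sets from the set \eqref{eqn:persist}
belonging to $y_j$. What remains has measure at least $c\eta/2$. As in
Step 1, we deduce that $c\eta m/2\le S(L,\eta/2)$. By \eqref{eqn:step1},
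\begin{equation}\label{eqn:step2}
\eta m\ll\eta^{-A_2}L^{\alpha/2}\ll\eta^{-A_2}(m/\eta)^{1/2}.
\end{equation}
If $L>T^\theta$, then \eqref{eqn:step2} follows directly from
\eqref{eqn:step1}. In either case $m\ll\eta^{-2A_2-3}$. Finally, if
$L\le T^\theta$ and $R<C\eta^{-2}$, then $T\ll\eta^{-4}$ and
$m\ll\eta^{-4d}$. Lemma \ref{lem:sparse} now gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:3}

\subsection{Location of the large values}

Theorem \ref{thm:large} counts the large values. To locate them we only need
Ratner's measure classification in its qualitative form. Its use to produce
elements of the commensurator is familiar from \cite{BSZ}.

\begin{proposition}\label{prop:major}
Fix $x=\Gamma g$ and $\eta>0$. There are a finite set
$\mathcal D\subset\Gamma\backslash\Comm$ and $r>0$ such that, for all large
$T$,
\[
\{y:|\K_T(x,y)|\ge\eta\}\subset\mathfrak M_T(\mathcal D,r)
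:=\{\Gamma\delta g\exp(Z/T):\delta\in\mathcal D,\ |Z|\le r\}.
\]
\end{proposition}

\begin{proof}
Let $T_j\to\infty$, and let $z_j=(x,y_j)$ satisfy $|\K_{T_j}(z_j)|\ge\eta$.
The group $\Comm$ is countable, and the fibres of $Y_\delta$ over $X$ are
finite. So it suffices to find $\delta$ and a subsequence along which
$T_j\rho_\delta(z_j)$ is bounded.

Let $\mu$ be a limit of the images of $\omega\,dn$ under
$n\mapsto z_jna_{T_j}$. It is invariant under the diagonal action of $N$, and
$\int f\otimes\bar f\,d\mu\ne0$. By \eqref{eqn:equi} both its marginals are
$dx$. Since $dx$ is $N$-ergodic, the same holds for almost every ergodic
component. By Ratner's theorem \cite{R}, such a component is the invariant
probability measure on a closed orbit of a connected subgroup
$Q\subset G\times G$ containing the diagonal $N$. The Lie algebra of $Q$ maps
onto both factors. As $\g$ is simple, either $Q=G\times G$, or
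$\operatorname{Lie}Q$ is the graph of an automorphism $\varphi$ fixing
$\operatorname{Lie}N$ pointwise.

In the second case $W=\varphi H-H$ centralizes $\operatorname{Lie}N$, so
$W\in\g_1$. The automorphism $\Ad(\exp W)\varphi$ fixes $H$ and
$\operatorname{Lie}N$. By invariance of the Killing form it also fixes
$\g_{-1}\oplus\g_{-1/2}$. These spaces generate $\g$, and so
$\varphi=\Ad(\exp W)^{-1}$. The orbit is therefore
$\{(\Gamma h,\Gamma\delta h\exp W):h\in G\}$ for some $\delta\in G$. It has
finite volume, so $\delta\in\Comm$.

Since $\mu\ne dx\,dy$, there are $\delta\in\Comm$ and a compact set
$\Omega\subset\g_1$ such that $\beta:=\mu(Y_\delta(e,\exp\Omega))>0$. For
$t\ge1$, translation by $a_t^{-1}$ carries this set to
$Y_\delta(e,\exp(\Omega/t))$. The latter lies in an open set
$\{\rho_\delta<C_2/t\}$ with $C_2$ independent of $t$. Thus, for fixed $t$
and large $j$ in our subsequence,
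\[
\omega\{n:\rho_\delta(z_jna_{T_j/t})<C_2/t\}\ge\beta/2 .
\]
Lemma \ref{lem:return} gives $\min(1,T_j\rho_\delta(z_j)/t)\le C_3/t$, with
$C_3$ independent of $t$. Choosing $t>C_3$, we get
$T_j\rho_\delta(z_j)\le C_3$.
\end{proof}

\subsection{The mean square as an integral of kernels}

Let $\Phi_T(x)=\prod_if_i(xn_ia_T)$. For $F\in C(X)$ we define
\begin{equation}\label{eqn:A}
\mathcal A_TF(x)=T^d\,\E\bigl(\langle F,\Phi_T\rangle\,\Phi_T(x)\bigr)
=T^d\int_X\prod_{i=1}^k\K_T^{f_i}(x,y)\,F(y)\,dy .
\end{equation}
In particular $\int_X\mathcal A_T1=T^d\,\E|\mathcal P(v_T)|^2$. We also set
\begin{equation}\label{eqn:J}
\mathfrak J=\int_\g\prod_{i=1}^k\kappa_{f_i}(Z)\,dZ,\qquad
\mathcal SF(\Gamma g)=\sum_{\delta\in\Gamma\backslash\Comm}\
\prod_{i=1}^k\lambda_{\pi_i}(\delta)\,F(\Gamma\delta g),
\end{equation}
where $dZ$ corresponds to the Haar measure of $G$.

\begin{proposition}\label{prop:limit}
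Suppose that $S(T,\eta)\ll\eta^{-A}$ for each of $f_1,\dots,f_k$, with
$A<k$. Then $\mathfrak J$ and $\mathfrak S$ converge absolutely. For every
$F\in C(X)$ the functions $\mathcal A_TF$ are uniformly bounded, and they
converge pointwise to $\mathfrak J\,\mathcal SF$.
\end{proposition}

\begin{proof}
Fix $x=\Gamma g$ and put $\K^*(y)=\max_i|\K_T^{f_i}(x,y)|$. The set
$\{\K^*\ge\eta\}$ is covered by $O(\eta^{-A})$ balls of radius $1/T$. Summing
over dyadic levels, we get, uniformly in $x$,
\begin{equation}\label{eqn:minor}
T^d\int_X(\K^*)^k\ll1,\qquad T^d\int_{\{\K^*<\eta\}}(\K^*)^k\ll\eta^{k-A}.
\end{equation}
The first inequality shows that $\mathcal A_TF$ is bounded.

By \eqref{eqn:lin}, and by \eqref{eqn:equi} for the lattice $\Gamma_\delta$,
\[
\lim_{T\to\infty}\K_T^{f_i}\bigl(x,\Gamma\delta g\exp(Z/T)\bigr)
=\lambda_{\pi_i}(\delta)\,\kappa_{f_i}(Z).
\]
For fixed $\mathcal D$ and $r$, the pieces of $\mathfrak M_T(\mathcal D,r)$
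are disjoint when $T$ is large. By dominated convergence, their contribution
to \eqref{eqn:A} tends to
\[
\sum_{\delta\in\mathcal D}\prod_i\lambda_{\pi_i}(\delta)\,F(\Gamma\delta g)
\cdot\int_{|Z|\le r}\prod_i\kappa_{f_i}(Z)\,dZ .
\]
The same computation with absolute values, together with \eqref{eqn:minor},
bounds
$\sum_{\mathcal D}\prod_i|\lambda_{\pi_i}|\cdot\int_{|Z|\le r}\prod_i|\kappa_{f_i}|$
independently of $\mathcal D$ and $r$. Since $\lambda_{\pi_i}(e)=1$ and
$\kappa_{f_i}(0)>0$, both $\mathfrak S$ and $\mathfrak J$ converge
absolutely.

Given $\eta$, Proposition \ref{prop:major} shows that $\K^*<\eta$ outside
$\mathfrak M_T(\mathcal D,r)$ once $\mathcal D$, $r$ and $T$ are large. By
\eqref{eqn:minor} this complement contributes $O(\eta^{k-A})$. We let
$T\to\infty$, then let $\mathcal D$ and $r$ increase, and finally let
$\eta\to0$.
\end{proof}

By Theorem \ref{thm:large} and Proposition \ref{prop:limit} with $F=1$, the
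left-hand side of \eqref{eqn:main} equals $\mathfrak S\mathfrak J$ for $k>A$.

\subsection{The local integral}

The volume of $\{h:|h|\le t\}$ grows at most like a power of $t$. So, by
\eqref{eqn:mix}, $\mathcal I$ converges absolutely for large $k$, and
\[
\E\,\mathcal I(v_T)=\int_G\prod_i\kappa_{i,T}(h)\,dh,\qquad
\kappa_{i,T}(h)=\int_N\langle f_i,(na_T)^{-1}h\,na_Tf_i\rangle\,\omega(n)\,dn .
\]
Clearly $\kappa_{i,T}(\exp(Z/T))\to\kappa_{f_i}(Z)$. By \eqref{eqn:mix},
\eqref{eqn:remez2} and Lemma \ref{lem:expand},
\[
|\kappa_{i,T}(h)|\ll
\begin{cases}
(1+T|h|)^{-\sigma}&(|h|\le\varepsilon_0),\\
(T^{1/2}|h|)^{-\sigma}&(|h|>\varepsilon_0).
\end{cases}
\]
Let $k$ be large in terms of $G$ and $\sigma$. Then the second region
contributes $o(T^{-d})$. In the first region we put $h=\exp(Z/T)$ and use
dominated convergence. This gives $T^d\,\E\,\mathcal I(v_T)\to\mathfrak J$,
and Theorem \ref{thm:formula} follows. \qed

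\section{Density of products}\label{sec:4}

We show that the limit operator $\mathfrak J\mathcal S$ can be made
invertible.

\subsection{Positivity of $\mathfrak J$}

\begin{lemma}\label{lem:positive}
Let $k\ge2d$, and let $\pi_1,\dots,\pi_k$ be spherical and non-trivial.
There are smooth vectors $f_i\in\pi_i$, band-limited if $G=PSL(2,\R)$, such
that $\mathfrak J>0$ provided that it converges absolutely.
\end{lemma}

\begin{proof}
For a vector $f$, let $m_f$ be the positive measure on $\g_1^*$ with
$\langle f,\exp(W)f\rangle=\int e^{i\xi(W)}dm_f(\xi)$. We claim that, for any
$\xi_i\ne0$, there is a smooth $f_i\in\pi_i$ such that $m_{f_i}$ has a
positive continuous density near $\xi_i$.

Every non-zero $W\in\g_{\pm1}$ spans, together with $\vartheta W$ and $H$, a
copy of $\mathfrak{sl}(2,\R)$. Hence $[\g_0,W]=\g_{\pm1}$, and
$\exp(-W)\in K\exp(W)K$. Let $G_0$ be the connected subgroup with Lie algebra
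$\g_0$. By the first fact, its orbits on $\g_1^*\setminus\{0\}$ are open, and
so they are the connected components.

Let $f\in\pi_i$ be the $K$-fixed unit vector. The translates $m_{lf}$ of
$m_f$ depend smoothly on $l\in G_0$ in total variation. So all derivatives of
$m_f$ are locally measures on $\g_1^*\setminus\{0\}$, and $m_f$ has a smooth
density there. This density is non-zero because $m_f(\{0\})=0$ by
\eqref{eqn:mix}. It is even by the second fact. A suitable translate $lf$ now
proves the claim. For $PSL(2,\R)$ we further convolve along $N$ with a
Schwartz function whose Fourier transform lies in
$C_c^\infty(\R\setminus\{0\})$ and equals $1$ near $\pm\xi_i$.

Define $\iota:N\times\g_1^*\to\g^*$ by $\iota(n,\xi)(Z)=\xi(q_Z(n))$. Then
$\kappa_{f_i}$ is the Fourier transform of the positive measure
$\nu_i=\iota_*(\omega\,dn\otimes m_{f_i})$. If $\mathfrak J$ converges
absolutely, $\nu_1*\dots*\nu_k$ has a continuous density, whose value at $0$
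is a positive multiple of $\mathfrak J$.

By Lemma \ref{lem:expand} there are points $n^{(1)},\dots,n^{(d)}$ with
$\omega(n^{(j)})>0$ such that the spaces $\iota(n^{(j)},\g_1^*)$ span $\g^*$.
Divide the $k$ indices into $d$ groups with at least two elements each. In
the $j$-th group take $n_i=n^{(j)}$, and take non-zero $\xi_i$ with sum zero.
At this point the map $\sum_i\iota(n_i,\xi_i)$ is a submersion with value
$0$. With $f_i$ as in the claim, the convolution therefore dominates a
positive multiple of Lebesgue measure near $0$.
\end{proof}

\subsection{Invertibility of $\mathcal S$}

Put $\Lambda(\delta)=\sup_\pi|\lambda_\pi(\delta)|\le1$, where $\pi$ runs over
the non-trivial spherical automorphic representations.

\begin{lemma}\label{lem:hecke}
If $\Gamma$ is maximal, then
$\sum_{\Gamma\delta\ne\Gamma}\Lambda(\delta)^k\to0$ as $k\to\infty$. If
$\Gamma$ is also non-arithmetic, the sum is empty.
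\end{lemma}

\begin{proof}
If $\Gamma$ is non-arithmetic, then $\Comm$ is a lattice \cite[Chapter IX]{M},
and hence equals $\Gamma$.

Suppose that $\Gamma$ is arithmetic. There are a number field $\mathsf F$ and
an adjoint absolutely simple $\mathsf F$-group $\mathbf G$ such that $G$ is
the identity component of $\mathbf G$ at one archimedean place, $\mathbf G$
is compact at the others, and $\Comm=\mathbf G(\mathsf F)\cap G$. By
maximality, $\Gamma$ is the intersection of $\Comm$ with a compact open
subgroup of $\mathbf G(\mathbb A_f)$.

Inside this subgroup choose a compact open $U=\prod U_v$, hyperspecial
outside a finite set of places. At the places of that set, we take $U_v$ to
be the image of a compact open subgroup of the simply connected cover
$\widetilde{\mathbf G}(\mathsf F_v)$. By strong approximation \cite{PR}, the
closure of $\Gamma'=\Comm\cap U$ contains $U_v$ at these places, and the
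image of $\widetilde{\mathbf G}(\mathcal O_v)$ at the others. By the Cartan
decomposition, $\Gamma'$ is then transitive on every $UgU/U$.

Let $f\in\pi$ be $K$-fixed. Regard it as a function on the component
$\Gamma'\backslash G$ of the adelic quotient of level $U$, constant at the
compact archimedean places, and extend it by zero. The resulting function is
orthogonal to the automorphic characters. By transitivity,
$\lambda_\pi(\delta)$ is its normalized matrix coefficient at the finite part
of $\delta^{-1}$.

We now use \cite[Theorem 1.11]{GMO}. Consider $U$-invariant unit vectors that
are orthogonal to the automorphic characters and span spaces of bounded
dimension under a maximal compact subgroup at infinity. That theorem bounds
their matrix coefficients on $\mathbf G(\mathbb A_f)$ by a single function,
which belongs to $L^s$ for some $s<\infty$. Consequently
$\sum_{\Gamma\backslash\Comm}\Lambda(\delta)^s<\infty$.

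It remains to see that $\Lambda(\delta)<1$ for $\delta\notin\Gamma$. Each
$\lambda_\pi$ is a positive definite function on $\Comm$, equal to $1$ on
$\Gamma$. If $|\lambda_{\pi_j}(\delta)|\to1$, then $|\lambda_{\pi_j}|\to1$ on
the group generated by $\Gamma$ and $\delta$. By summability this group
contains $\Gamma$ with finite index, so $\delta\in\Gamma$. The lemma follows
by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Take $k_1\ge\max(k_0,2d)$ so large that the sum in Lemma \ref{lem:hecke} is
less than $1$. For $k\ge k_1$ we then have $\|\mathcal S-1\|<1$ on $C(X)$, so
$\mathcal S$ is invertible. Choose the $f_i$ by Lemma \ref{lem:positive}.

Let $\nu$ be a complex measure on $X$ that annihilates all the products. By
\eqref{eqn:A} it annihilates $\mathcal A_TF$ for all $T$ and $F$. By
Proposition \ref{prop:limit} it annihilates $\mathfrak J\,\mathcal SF$. Hence
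$\nu=0$, and the Hahn--Banach theorem gives the density.
\end{proof}

\section{Perspectives from triple products}\label{sec:5}

For three unitary principal series of $PSL(2,\R)$, the value of $\mathcal I$
at the spherical vectors is a constant times the squared modulus of the
Bernstein--Reznikov integral. Thus $\mathfrak S$ plays the role of the
proportionality coefficient studied in \cite{BR1,BR2}; see \cite{ABK} for
recent bounds on that coefficient. For $k=3$ the coefficient is hard to
estimate. For large $k$ it is an absolutely convergent series, and it equals
$1$ for every maximal non-arithmetic lattice. For congruence surfaces the
series is an Euler product.

\begin{example}
Let $B$ be an indefinite quaternion division algebra over $\mathbb Q$. Let
$\Gamma\subset PSL(2,\R)$ come from the elements of positive norm that
normalize a maximal order, and let the $\pi_i$ be generated by Hecke--Maass
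forms. By strong approximation,
\[
\mathfrak S=\prod_{p\nmid\operatorname{disc}B}\
\int_{PGL(2,\mathbb Q_p)}\varphi_{1,p}(h)\cdots\varphi_{k,p}(h)\,dh ,
\]
where $\varphi_{i,p}$ is the spherical function of $\pi_i$ at $p$. For $k=3$
the factor at $p$ is, by \cite{I},
\[
\zeta_p(2)^2\,L_p(\tfrac12,\pi_1\times\pi_2\times\pi_3)\Big/
\prod\nolimits_iL_p(1,\pi_i,\Ad).
\]
So \eqref{eqn:main} reduces formally to Ichino's formula.

By the bound $7/64$ towards the Ramanujan conjecture \cite{KS}, this factor
is positive, and it stays positive when some of the representations are
replaced by tempered ones. Hence $\varphi_{1,p}\varphi_{2,p}$ is an integral
of tempered spherical functions with positive density. By induction on $k$,
every Euler factor is positive. Theorem \ref{thm:seven} and Lemma
\ref{lem:positive} now show that on these surfaces the period of any seven or
more non-trivial Hecke--Maass representations is non-zero.
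\end{example}

Theorem \ref{thm:dense} also has a consequence for triple products. Fix an
orthogonal decomposition of $L^2(X)$ into automorphic representations, and a
non-trivial spherical summand $\pi$. Let $\pi'$ be any summand. Expand a
product of $k_1$ vectors of $\pi$ spectrally, one factor at a time. We obtain
a chain of summands $\pi=\pi^{(1)},\dots,\pi^{(k_1)}=\pi'$ such that every
trilinear period on $\pi^{(j)}\otimes\pi\otimes\overline{\pi^{(j+1)}}$ is
non-zero. The length of the chain depends on neither $\pi$ nor $\pi'$.

Finally, we comment on the method. For arithmetic surfaces, the large values
of $\K_T$ can also be approached through the effective equidistribution
theorem of Lindenstrauss, Mohammadi and Wang \cite{LMW}, which rests on
projection theorems. The proof of Theorem \ref{thm:large} uses instead that
$\K_T$ is a Gram kernel, and its first step resembles the classical iteration
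for Vinogradov's mean value theorem. For surfaces one has
$\iint|\K_T|^2\gg T^{-1}$, and hence $\iint|\K_T|^k\gg T^{-k/2}$ for $k\ge2$.
So an argument that takes absolute values on the minor arcs cannot treat
$k<6$. We leave the cases $k=4,5,6$ open.

\section{Seven factors on hyperbolic surfaces}\label{sec:6}

In this section $G=PSL(2,\R)$. We prove the following form of Theorem
\ref{thm:large}, in which the exponent does not depend on the spectral gap.

\begin{theorem}\label{thm:six}
If $f$ is smooth and band-limited, then
$S(T,\eta)\ll_\epsilon\eta^{-6-\epsilon}$ for every $\epsilon>0$.
\end{theorem}

The first assertion of Theorem \ref{thm:seven} follows from this and
Proposition \ref{prop:limit}. For the second, note that $7\ge2d$ and
$\mathcal S=1$, so the proof of Theorem \ref{thm:dense} applies.

\subsection{Two applications of decoupling}

Write $N=\{n_s:s\in\R\}$, so that $n_sa_T=a_Tn_{Ts}$. After translating $x$
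and $y$ by a fixed element and rescaling $T$, we may assume that $\omega$ is
supported in $[0,1]$. In suitable coordinates on $\g$ we have
$\exp q_Z(n_s)=n_{q_Z(s)}$ with $q_Z(s)=Z_0+Z_1s+Z_2s^2$. We use the
Euclidean norm in these coordinates. Fix a symmetric compact set
$\Sigma\subset\R\setminus\{0\}$ containing the spectrum of $f$.

Let $c(s,r)$ be a bounded function on $[0,1]\times\R$ whose spectrum in $r$
lies in $\Sigma$. For an interval $J\subset[0,1]$ put
\[
\mathcal R_Jc(Z)=\int_Jc(s,q_Z(s))\,ds,\qquad\mathcal R=\mathcal R_{[0,1]} .
\]
The Fourier transform of $\mathcal R_Jc$ is supported on the sector
$\{\xi(1,s,s^2):\xi\in\Sigma,\ s\in J\}$ of a cone. Fix a Schwartz function
$w$ on $\g$ with compactly supported Fourier transform and with $|w|\ge1$ on
the unit ball. Put $w_R(Z)=w(Z/R^2)$. If $[0,1]$ is cut into $R$ equal
intervals $J$, the decoupling theorem for the cone \cite[Theorem 1.2]{BD}
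gives
\begin{equation}\label{eqn:dec}
\|w_R\mathcal Rc\|_6\le C_\epsilon R^\epsilon
\Bigl(\sum_J\|w_R\mathcal R_Jc\|_6^2\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:L6}
If the points of $Y\subset X$ are at mutual distances $\gg1/T$, then
$\sum_{y\in Y}|\K_T(x,y)|^6\ll_\epsilon T^\epsilon$, uniformly in $x$.
\end{lemma}

\begin{proof}
For a measurable function $b$ with $|b|\le1$, put
$u_J(y)=\int_Jb(s)f(yn_sa_T)\,ds$ and $u=u_{[0,1]}$. Let
$M(T)=T^{1/2}\sup_b\|u\|_{L^6(X)}$. With $c_y(s,r)=b(s)f(yn_sa_Tn_r)$,
formula \eqref{eqn:lin} gives
\begin{equation}\label{eqn:uJ}
u_J(y\exp(Z/T))=\mathcal R_Jc_y(Z)+O(\langle Z\rangle^3T^{-1/2}).
\end{equation}
Apply \eqref{eqn:dec} to $c_y$ and take the $L^6$-norm in $y$. By Minkowski's
inequality and the invariance of $dy$,
\[
\|u\|_6\le C_\epsilon R^\epsilon\Bigl(\sum_J\|u_J\|_6^2\Bigr)^{1/2}
+O_R(T^{-1/2}).
\]
Since $n_{s_0+s/R}\,a_T=n_{s_0}a_R\,n_sa_{T/R}$, we have
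$\|u_J\|_6\le R^{-1}(T/R)^{-1/2}M(T/R)$. Hence
$M(T)\le C_\epsilon R^\epsilon M(T/R)+O_R(1)$. Fixing a large $R$ and
iterating, we find that $M(T)\ll T^{2\epsilon}$.

The function $w\,\mathcal Rc_y$ has spectrum in a fixed ball. Therefore
$|u(y)|=|\mathcal Rc_y(0)|\ll\|w\,\mathcal Rc_y\|_6$, and \eqref{eqn:uJ}
yields
\[
|u(y)|^6\ll T^3\int_X(1+T\dist(y,y'))^{-4}|u(y')|^6dy'+T^{-3}.
\]
Summing over $Y$ gives $\sum_Y|u|^6\ll M(T)^6+1$. Finally,
$\overline{\K_T(x,\cdot)}$ is a bounded multiple of such a function $u$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $c$ be as above with $|c|\ll1$, and let $D\eta$ exceed a suitable
constant. Suppose that $|\mathcal Rc|\ge\eta$ at $m$ points of the ball
$|Z|\le D$ whose mutual distances are $\gg1$. Then
\[
m\eta^6\ll_\epsilon D^\epsilon\int_0^1\int_{|r|\le4D}|c(s,r)|^6\,dr\,ds .
\]
\end{lemma}

\begin{proof}
Choose $\psi$ with $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$
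on $\Sigma$. Put $c_0=c\,\mathbf 1_{|r|\le4D}$ and $c'=\psi*c_0$, the
convolution being in $r$. Then $|c-c'|\ll1/D$ for $|r|\le2D$, so
$|\mathcal Rc'|\ge\eta/2$ at our points. Let $R=\lceil\sqrt D\,\rceil$. The
Plancherel--P\'olya inequality, \eqref{eqn:dec} with a larger $\Sigma$, and
H\"older's inequality give
\[
m\eta^6\ll\|w_R\mathcal Rc'\|_6^6
\ll R^{2+\epsilon}\sum_J\|w_R\mathcal R_Jc'\|_6^6 .
\]
For fixed $Z_2$, regard $c_0\mapsto\mathcal R_J(\psi*c_0)$ as an operator
from functions on $J\times\R$ to functions of $(Z_0,Z_1)$. Its norm on
$L^\infty$ is $O(1/R)$. Its norm on $L^2$ is $O(1)$, by Plancherel's theorem
in $Z_0$ and then in $Z_1$, because $\widehat\psi$ vanishes near $0$. So its
norm on $L^6$ is $O(R^{-2/3})$. The integration in $Z_2$ against $|w_R|^6$
costs a factor $R^2$. Hence
$\|w_R\mathcal R_Jc'\|_6^6\ll R^{-2}\int_J\int_\R|c_0|^6$, and we sum over
$J$.
\end{proof}

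\subsection{Removal of the factor $T^\epsilon$}

We combine the change of scale with the sparse families of balls used by Tao
\cite{T} for the restriction problem.

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $Y$ be a $1/T$-separated set of $m\ge1$ points with
$|\K_T(x,y)|\ge\eta$. Fix an integer $t\ge2$ and put $B=4+2/\alpha$. Let
$D_0=C_4m/\eta$ with $C_4$ large, and let $D_{j+1}=D_j^B$. We shall prove
that
\begin{equation}\label{eqn:goal}
m^{1-1/t}\eta^6\ll_{t,\epsilon}D_0^\epsilon\qquad\text{for all }\epsilon>0.
\end{equation}
The theorem follows on taking $t$ large and $\epsilon$ small. If
$T\le D_{t+1}$, then \eqref{eqn:goal} follows from Lemma \ref{lem:L6}. So we
assume that $T>D_{t+1}$.

Let $N_j(y)$ be the number of points of $Y$ within distance $D_j/T$ of $y$.
Each $y\in Y$ admits an index $j<t$ with $N_{j+1}(y)\le m^{1/t}N_j(y)$. One
index $j$ serves for at least $m/t$ points. Among these choose a maximal
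$D_{j+1}/T$-separated family $\{y_i\}$. Then
\[
\sum_iN_j(y_i)\ge m^{1-1/t}/t .
\]
Put $D=D_j$, $L=D_{j+1}$ and $R=T/L$, and define
\[
c_i(s,r)=\omega(s)\,\K_L(xn_sa_R,\ y_in_sa_Rn_{r/L}).
\]
Its spectrum in $r$ lies in $\Sigma$. Written out in full,
\[
\mathcal Rc_i(Z)=\iint\omega(s)\,\omega(s')\,f(xn_{s+s'/R}\,a_T)\,
\overline{f(y_in_{s+s'/R}\,a_Tn_{q_Z(s)})}\,ds\,ds' .
\]
We replace $s$ by $s-s'/R$ and use \eqref{eqn:lin}. For $|Z|\ll D$ this gives
\[
\K_T(x,y_i\exp(Z/T))=\mathcal Rc_i(Z)+O(D^3T^{-1/2}+D/R)
=\mathcal Rc_i(Z)+O(1/D).
\]

Let $E_i$ be the set of $s$ for which $y_in_sa_R$ lies within $D^2/L$ of some
other point $y_{i'}n_sa_R$. Since $R\dist(y_i,y_{i'})\ge1$, Lemma
\ref{lem:return} gives $\omega(E_i)\ll m(D^2/L)^\alpha\le1/D$. We redefine
$c_i$ to be zero for $s\in E_i$. As $1/D\le\eta/C_4$, we still have
$|\mathcal Rc_i|\ge\eta/2$ at $N_j(y_i)$ separated points of a ball of radius
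$O(D)$. By Lemma \ref{lem:ball},
\[
\eta^6\sum_iN_j(y_i)\ll D^\epsilon\int_0^1\sum_{i:\,s\notin E_i}\
\int_{|r|\ll D}|\K_L(xn_sa_R,\ y_in_sa_Rn_{r/L})|^6\,dr\,ds .
\]
Fix $s$ and the fractional part of $r$. The points $y_in_sa_Rn_{r/L}$ that
occur are then at mutual distances $\gg1/L$. By Lemma \ref{lem:L6} at the
scale $L$, the right-hand side is $O((DL)^\epsilon)$. Since $D$ and $L$ are
at most $D_0^{B^t}$, this proves \eqref{eqn:goal}.
\end{proof}

\end{document}
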